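# A short proof of Sutton's theorem on hook bipartitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sutton determined the graded decomposition numbers of the Specht modules $S_{((n-m),(1^m))}$ in type $B$, over any field and for every quantum characteristic $e\ge3$. We give a short proof of the full result, including the regular bipartitions that label the composition factors. Each weight space of these modules is as small as the nil-Hecke relations allow, so it lies in a single composition factor. The factors and their grading shifts can therefore be read off from the character.

## 1. The theorem

Fix a field $\mathbb F$ and an integer $e\ge3$. All congruences are modulo $e$. Let $\mathscr H_n$ be the cyclotomic Khovanov–Lauda–Rouquier (KLR) algebra over $\mathbb F$ of type $A^{(1)}_{e-1}$ and weight $\Lambda_{\kappa_1}+\Lambda_{\kappa_2}$. If $\mathbb F$ contains a primitive $e$th root of unity, this is an Iwahori–Hecke algebra of type $B$ [BK1]. After shifting all residues, we may assume that $(\kappa_1,\kappa_2)=(0,l)$ with $0\le l<e$.

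As in [S2], $S_\lambda$ is the graded column Specht module, and $D_\sigma$ is the simple head of $S_\sigma$ for a regular bipartition $\sigma$. In the Grothendieck group, $v$ shifts degrees up by one. Put
$$S(a,m)=S_{((a),(1^m))}.$$

Let $\{t\}$ be the weakly decreasing sequence of $e-1$ non-negative integers that sum to $t$ and differ by at most one. For $a\ge1$ and $b\ge0$, define the partition
$$
\rho(a,b)=\begin{cases}(a,\{b\})&\text{if } b<(e-1)a,\\ (\{b+1\},a-1)&\text{if } b\ge(e-1)(a-1).\end{cases}
$$
The two expressions agree where both apply. This is James's regularisation [J] of the hook $(a,1^b)$.

A *type* is an integer $h$ with $0\le h\le e$ and $h\equiv l+1$. There is one type if $l\ne e-1$, and there are two, $0$ and $e$, if $l=e-1$. Put
$$(a_0,m_0)=(1,0),\qquad (a_e,m_e)=(0,1),\qquad (a_h,m_h)=(0,0)\quad(0<h<e).$$
Call $(a,m)$ *$h$-admissible* if $a\ge a_h$ and $m\ge m_h$. For such a point, define
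$$
\mu_h(a,m)=\begin{cases}((a),(1^m))&\text{if } m<h,\\ (\rho(a,m-h),\{h\})&\text{if } m\ge h,\ a\ge1,\\ (\{m-l\},(1^l))&\text{if } m\ge h,\ a=0.\end{cases}
$$
If also $a+m\equiv l$, define
$$
\nu_h(a,m)=\begin{cases}\mu_h(a+1,m)&\text{if } m+1-h<(e-1)a,\\ \mu_h(a,m+1)&\text{otherwise.}\end{cases}
$$
Finally, put $d_h(m)=\lfloor m/e\rfloor+\lceil (m-h)/e\rceil$.

**Theorem.** *Let $a,m\ge0$ and $n=a+m\ge1$. Then*
$$
[S(a,m)]=\begin{cases}\displaystyle\sum_h v^{d_h(m)}\,[D_{\mu_h(a,m)}]&\text{if } n\not\equiv l+1,\\[3mm] \displaystyle\sum_h v^{d_h(m)}\Big([D_{\nu_h(a-1,m)}]+v\,[D_{\nu_h(a,m-1)}]\Big)&\text{if } n\equiv l+1.\end{cases}
$$
*Here $h$ runs over the types, and a term is omitted if its argument is not $h$-admissible. The bipartitions in the remaining terms are regular and pairwise distinct.*

For example, if $e=3$ and $l=2$, then
$$[S(3,3)]=v^2[D_{((3,2,1),\varnothing)}]+v^3[D_{((4,1^2),\varnothing)}]+v[D_{((3),(2,1))}]+v^2[D_{((4),(1^2))}].$$

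### Previous work

Peel [P] found the composition factors of hook Specht modules for symmetric groups in odd characteristic. Chuang, Miyachi and Tan [CMT] proved a $v$-analogue. Muth, Speyer and Sutton [MSS] treat other families of bipartitions with a hook in each component.

The theorem above is the main result of Sutton [S2], where it is stated in four cases. Her labels translate as follows.

| | $n\not\equiv l+1$ | $n\equiv l+1$ |
|---|---|---|
| $\mu_{n,m}$, for $l\ne e-1$ | $\mu_{l+1}(n-m,m)$ | $\nu_{l+1}(n-m-1,m)$ |
| $\mu_{n,2m}$, for $l=e-1$ | $\mu_0(n-m,m)$ | $\nu_0(n-m,m-1)$ |
| $\mu_{n,2m+1}$, for $l=e-1$ | $\mu_e(n-m,m)$ | $\nu_e(n-m,m-1)$ |

Sutton's proof, the only earlier one I know, occupies two papers. In [S1] she computes the action of the KLR generators on the standard basis, constructs homomorphisms between Specht modules, and obtains composition series. In [S2] she identifies the labels case by case. She then finds the shifts by comparing leading and trailing terms of graded dimensions.

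### What is new

The contribution here is the proof, together with the uniform statement. Sections 3 and 4 obtain the composition factors, their characters and their shifts in one argument. The character formula is the only property of $S(a,m)$ that we use. We need no Garnir relations, action on a basis, homomorphisms or comparison of leading terms. Section 5 finds all the labels in one induction. We do not reprove the results of [S1] on submodule structure.

No result of [S1] or [S2] is assumed. The degree count in Lemma 2(a), and the idea of finding labels by branching along the residues of the leg, come from [S2]. Both arguments are given in full. Studying simple modules through their weights is a standard method [K], and the use of self-duality to fix shifts follows [KN].

## 2. Standard facts

Let $I=\mathbb Z/e\mathbb Z$. The algebra $\mathscr H_n$ is generated by orthogonal idempotents $1_{\mathbf i}$ ($\mathbf i\in I^n$) with sum $1$, and by elements $y_1,\dots,y_n,\psi_1,\dots,\psi_{n-1}$. We use the following relations.

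The $y_r$ commute with each other and with the idempotents. We have $\psi_r1_{\mathbf i}=1_{s_r\mathbf i}\psi_r$, where $s_r$ interchanges letters $r$ and $r+1$. The element $\psi_r$ commutes with $y_t$ for $t\ne r,r+1$, and with $\psi_t$ for $|r-t|>1$. On the weight space $1_{\mathbf i}M$ of a module $M$,
$$
\begin{aligned}
&\psi_r^2=0,\quad \psi_ry_{r+1}-y_r\psi_r=1=y_{r+1}\psi_r-\psi_ry_r&&\text{if } i_r=i_{r+1},\\
&\psi_r^2=\pm(y_r-y_{r+1})&&\text{if } i_r=i_{r+1}\pm1,\\
&\psi_r^2=1&&\text{otherwise.}
\end{aligned}\tag{1}
$$

All modules are graded and finite-dimensional. We call $\mathbf i$ a *weight* of $M$ if $1_{\mathbf i}M\ne0$. The character of $M$ is $\operatorname{ch}M=\sum_{\mathbf i}\dim_v(1_{\mathbf i}M)\,\mathbf i$, where $\dim_v$ is graded dimension. The $i$-restriction functor $E_i$ acts on characters by discarding the words that do not end in $i$ and deleting the last letter of the others.

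The node $(r,c,k)$ lies in row $r$ and column $c$ of component $k$, and has residue $\kappa_k+c-r$. The first component is drawn above the second. A standard tableau $T$ builds its shape one node at a time, and $\mathbf i(T)$ is the sequence of residues added. Adding an $i$-node contributes to $\deg T$ the number of addable $i$-nodes above it, minus the number of removable $i$-nodes above it. (This statistic is called codegree in [BKW, KMR].)

The *$i$-signature* of a bipartition lists its addable ($+$) and removable ($-$) $i$-nodes from top to bottom. Cancel adjacent pairs $+-$ repeatedly. The surviving addable nodes are *conormal*, and $\tilde f_i^k$ adds the $k$ highest of them. A bipartition is *regular* if it is obtained from the empty one by operators $\tilde f_i$.

We cite four general results.

* **(F1)** $\operatorname{ch}S_\lambda=\sum_T v^{\deg T}\,\mathbf i(T)$, summed over the standard $\lambda$-tableaux. See [BKW, §4] and [KMR, Proposition 7.14, Corollary 7.20].
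* **(F2)** The $D_\sigma$ with $\sigma$ regular form a complete irredundant list of simple modules up to shift. They are self-dual, so their characters are invariant under $v\mapsto v^{-1}$. See [BK2, Theorems 4.11, 5.10].
* **(F3)** The characters $\operatorname{ch}D_\sigma$ are linearly independent over $\mathbb Z[v,v^{-1}]$. See [KL, Theorem 3.17].
* **(F4)** (Modular branching rule.) $E_i^kD_\tau\ne0$ if and only if $\tau=\tilde f_i^k\sigma$ for some regular $\sigma$. In that case a shift of $D_\sigma$ is a submodule of $E_i^kD_\tau$. See [A] and [BK2, Theorems 4.12, 5.10].

The papers [A, BK2] use row Specht modules, and the sign twist [KMR, Theorem 8.5] converts their conventions to ours. See [EM] for both conventions over an arbitrary field.

Facts (F3) and (F4) immediately give:
$$
\text{if } E_i^k\operatorname{ch}D_\tau \text{ is a non-zero multiple of } \operatorname{ch}D_\sigma,\text{ then } \tau=\tilde f_i^k\sigma. \tag{2}
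$$

The next lemma is also well known (compare [KL, §2]). We include its proof.

**Lemma 1.** *Let $\mathbf i$ be a weight of $M$, and let $V=1_{\mathbf i}M$.*

*(a) If $i_r=i_{r+1}$ for $k$ disjoint sets $\{r,r+1\}$, then $\dim V\ge2^k$.*

*(b) Suppose $i_r\ne i_{r+1}$. Then $s_r\mathbf i$ is a weight of $M$ if any of the following holds: $i_r\ne i_{r+1}\pm1$; $i_{r-1}=i_r$; $i_{r+1}=i_{r+2}$.*

*Proof.* (a) Take one of the sets $\{r,r+1\}$. If $u\in V$ and $\psi_ru=0$, then $u=\psi_ry_{r+1}u$ by (1). Since $\psi_r^2=0$, the kernel and image of $\psi_r$ on $V$ coincide. This subspace has dimension $\frac12\dim V$, and it is stable under $\psi_t,y_t,y_{t+1}$ for each other set $\{t,t+1\}$. Repeat the argument inside it.

(b) Suppose $s_r\mathbf i$ is not a weight. Then $\psi_rV=0$, so (1) forces $i_r=i_{r+1}\pm1$ and $y_r=y_{r+1}$ on $V$. By hypothesis, $i_t=i_{t+1}$ for some $t\in\{r-1,r+1\}$. Now $\psi_t$ preserves $V$ and commutes with one of $y_r,y_{r+1}$, so on $V$ it commutes with both. Hence (1) gives $(y_{t+1}-y_t)\psi_t=1$ on $V$. This contradicts $\psi_t^2V=0$. ∎

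## 3. The weight spaces of $S(a,m)$

Let $n=a+m$. A standard tableau of shape $((a),(1^m))$ is the same as a lattice path $p=p_1\cdots p_n$ from $(0,0)$ to $(a,m)$. From a point $(x,y)$ there are two possible steps:

* the arm step $\mathsf A$, to $(x+1,y)$, which has residue $x$;
* the leg step $\mathsf L$, to $(x,y+1)$, which has residue $l-y$.

Just before step $r$ we have $x+y=r-1$, so
$$\text{the two residues available at step } r \text{ differ by } r-l-1. \tag{3}$$

Write $[P]$ for $1$ if the statement $P$ holds and $0$ otherwise. Put
$$w(r)=[r\equiv l+1]-[r\equiv l+2].$$

A *pair* is a subset $\{r,r+1\}\subseteq\{1,\dots,n\}$ with $r\equiv l+1$. Distinct pairs are disjoint. A path *splits* a pair if it reads $\mathsf{AL}$ or $\mathsf{LA}$ there. By (3), these two readings give the same repeated letter $ii$ in the word $\mathbf i(p)$.

Let $U$ be the set of positions $r$ that have $w(r)\neq0$ and lie in no pair. Thus $U\subseteq\{1,n\}$. It consists of $1$ if $l=e-1$, together with $n$ if $n\equiv l+1$. Define
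$$
c(m)=\sum_{j=1}^m\big([j\equiv0]+[j\equiv l+2]\big),\qquad s(p)=c(m)+\sum_{r\in U,\ p_r=\mathsf L}w(r).
$$
Let $\delta(p)$ be the number of pairs on which $p$ reads $\mathsf{LA}$, minus the number on which it reads $\mathsf{AL}$.

**Lemma 2.** *(a) $\deg p=s(p)+\delta(p)$.*

*(b) Two paths to $(a,m)$ have the same word if and only if they differ by interchanging $\mathsf{AL}$ and $\mathsf{LA}$ on some pairs.*

*Proof.* (a) Arm steps contribute nothing to the degree. Suppose that step $r$ adds the $j$th leg node, which has residue $l+1-j$. The addable and removable nodes above it are:

* an addable node of residue $r-j$ at the end of the arm;
* if $r>j$, a removable node of residue $r-j-1$, and the addable node $(2,1,1)$ of residue $-1$;
* if $j>1$, a removable node of residue $l+2-j$, and the addable node $(1,2,2)$ of residue $l+1$.

So the step contributes
$$[r\equiv l+1]-[r\equiv l+2]+[j\equiv l+2]+[j\equiv0].$$
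This also holds when $r=j$, as the middle terms cancel, and when $j=1$, as the last term vanishes. Summing gives $\deg p=c(m)+\sum_{p_r=\mathsf L}w(r)=s(p)+\delta(p)$.

(b) We have seen that the interchanges preserve the word. Conversely, suppose that two paths with the same word are at the same point before step $r$, and then take different steps. Both steps have the same residue $i$, so $r\equiv l+1$ by (3). Also $r<n$, since the paths have the same endpoint.

The path that took $\mathsf A$ continues with residue $i+1$ (by $\mathsf A$) or $i$ (by $\mathsf L$). The other continues with residue $i$ (by $\mathsf A$) or $i-1$ (by $\mathsf L$). As $e\ge3$, the common next letter must be $i$. So the paths read $\mathsf{AL}$ and $\mathsf{LA}$ on the pair $\{r,r+1\}$, and then meet again. Repeat the argument from there. ∎

By (F1), it follows that if $p$ splits exactly $k$ pairs, then
$$\dim_v 1_{\mathbf i(p)}S(a,m)=v^{s(p)}(v+v^{-1})^k. \tag{4}$$

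## 4. The composition factors

Say that two paths to $(a,m)$ are in the same *class* if they take the same steps at the positions in $U$. The function $s$ is constant on each class.

**Proposition 3.** *The composition factors of $S(a,m)$ are in bijection with the classes, and no two have a weight in common. The factor attached to a class $C$ is the shift by $s(C)$ of a self-dual simple module with character*
$$\sum_{p\in C}v^{\delta(p)}\,\mathbf i(p).$$

*Proof.* Fix a graded composition series. By (4) and Lemma 1(a), exactly one factor has $\mathbf i(p)$ as a weight. Call it $F(p)$. Its $\mathbf i(p)$-weight space has graded dimension (4). So by (F2), $F(p)$ is the shift by $s(p)$ of a self-dual simple module. It remains to show that $F(p)=F(p')$ if and only if $p$ and $p'$ are in the same class.

*Suppose that $p$ and $p'$ are in the same class.* The complement of $U$ is an interval. We may therefore assume that $p$ and $p'$ differ by interchanging unequal steps at positions $r,r+1\notin U$. Then $\mathbf i(p')=s_r\mathbf i(p)$.

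If $\{r,r+1\}$ is a pair, the words are equal. Otherwise the two interchanged letters are distinct, by (3), and there are two possibilities.

* Neither $r$ nor $r+1$ lies in a pair. Then $w(r)=w(r+1)=0$, so $r-l-1\not\equiv\pm1$. By (3), the two letters do not differ by $\pm1$.
* One of $\{r-1,r\}$ and $\{r+1,r+2\}$ is a pair. The paths differ at exactly one position of this pair, so one of them, say $p$, splits it. Then $\mathbf i(p)$ has a repeated letter there.

In both cases Lemma 1(b) shows that $\mathbf i(p')$ is a weight of $F(p)$. Hence $F(p')=F(p)$.

*Suppose that $F(p)=F(p')$.* Then $s(p)=s(p')$, which suffices if $|U|\le1$. So let $U=\{1,n\}$, with $l=e-1$, $n\equiv0$ and $n\ge3$.

Any two weights of a simple module are joined by a chain of its weights, each obtained from the previous one by some $s_r$. Indeed, the weight spaces reachable in this way from a given one span a submodule. So we may assume that $\mathbf i(p')=s_r\mathbf i(p)$. Since $n\ge3$, the two words have the same first letter or the same last letter.

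The first letter is $0$ or $-1$, according as the first step is $\mathsf A$ or $\mathsf L$. Likewise the last letter is $a-1$ or $l-m+1\equiv a$. Thus $p$ and $p'$ agree at one element of $U$. The equality $s(p)=s(p')$ forces them to agree at the other. ∎

We now list the factors. For $h$-admissible $(a,m)$, put
$$\chi_h(a,m)=\sum_p v^{\delta(p)}\,\mathbf i(p),$$
summed over the paths to $(a,m)$ that pass through $(a_h,m_h)$. If $a+m\equiv l$, obtain $\chi_h^+(a,m)$ from $\chi_h(a,m)$ by appending the letter $a\equiv l-m$ to every word.

The non-empty sets of paths through the points $(a_h,m_h)$ are exactly the classes when $n\not\equiv l+1$. When $n\equiv l+1$, they must be divided further according to the last step. Also $c(m)-[h=e]=d_h(m)$. So Proposition 3 gives
$$
\operatorname{ch}S(a,m)=\begin{cases}\sum_h v^{d_h(m)}\chi_h(a,m)&\text{if } n\not\equiv l+1,\\[1mm] \sum_h v^{d_h(m)}\big(\chi_h^+(a-1,m)+v\,\chi_h^+(a,m-1)\big)&\text{if } n\equiv l+1,\end{cases}\tag{5}
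$$
with inadmissible terms omitted. The $\chi_h$ and $\chi_h^+$ that occur in (5) are characters of distinct self-dual simple modules.

## 5. The labels

Fix a type $h$, and drop the subscript from $\mu_h,\nu_h,\chi_h,\chi_h^+$. Call an admissible point $(a,m)$ *plain* if $a+m\not\equiv l+1$ or $a=a_h$.

If $a_h+m\equiv l$, then $m\ge l-a_h$, which says that $m+1-h\ge(e-1)a_h$. Hence
$$\nu(a_h,m)=\mu(a_h,m+1). \tag{6}$$

We need one observation about the shapes $\{t\}$. Suppose that $e-1$ consecutive rows of a component have lengths $\{t\}$, and that the top left position in these rows has residue $g$. Call these rows a *band of residue $g-t$*.

Number the positions in the band $1,2,\dots$ down successive columns. Position $u$ has residue $g+1-u$, and positions $1,\dots,t$ are occupied. The removable nodes lie among positions $t-e+2,\dots,t$, and the addable nodes among $t+1,\dots,t+e-1$. Call position $t+1$ the *next node*; adding it turns $\{t\}$ into $\{t+1\}$. We conclude:

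> **(B)** A band of residue $i$ has no removable $i$-node. Its next node has residue $i$ and is its only possible addable $i$-node.

**Lemma 4.** *Let $(a,m)$ be plain, and put $\mu=\mu(a,m)$ and $i=l-m$.*

*(a) If $a+m\not\equiv l$, then $\tilde f_i\mu=\mu(a,m+1)$.*

*(b) If $a+m\equiv l$, then $\tilde f_i\mu=\nu(a,m)$ and $\tilde f_i^2\mu=\mu(a+1,m+1)$.*

*Proof.* The condition in (b) is $a\equiv i$. Plainness says that $a-1\not\equiv i$ unless $a=a_h$. In each case below we give nodes $X$ and $Y$, of residues $a$ and $i$, such that
$$\mu\cup\{Y\}=\mu(a,m+1),\qquad \mu\cup\{X,Y\}=\mu(a+1,m+1).$$
These equalities are immediate from the definition of $\mu_h$. If $a\equiv i$, then $X$ and $Y$ are not adjacent, so both are addable. We must check that those of $X,Y$ with residue $i$ are the highest conormal $i$-nodes, and that in (b) adding the higher one gives $\nu(a,m)$.

*Case 1: $a\ge1$ and $m\ge h$.* Put $b=m-h$, so that $i\equiv-b-1$. Write the first component as
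$$(a,\{b\})\ \text{ if } b+1<(e-1)a,\qquad\text{and as}\qquad(\{b+1\},a-1)\ \text{ otherwise.}$$
In either form, its first $e$ rows consist of a band of residue $i$ and one spare row. Let $Y$ be the next node of the band, and let $X$ be the first unoccupied position in the spare row. The higher node is $X$ in the first form and $Y$ in the second, which matches the definition of $\nu$.

The spare row, if non-empty, ends in residue $a-1$. If $a-1\equiv i$, then plainness forces $h=0$ and $a=1$. Then $b\ge e-1$, so the spare row is empty. Hence, by (B), the first component has no removable $i$-node, and its first $e$ rows have no addable $i$-nodes other than $X$ and $Y$.

The second component $\{h\}$ has a removable $0$-node if $h\ge1$. It has one further removable node if $h=e$, namely the $1$-node $(e-1,1,2)$. The latter is cancelled by the addable $1$-node $(1,3,2)$. For the former, suppose that $h\ge1$ and $i\equiv0$. Then $b\ge e-1$, and $a\ge2$ by plainness. So row $e$ of the first component is non-empty, and the addable $0$-node $(e+1,1,1)$ cancels the removable one. Thus neither $X$ nor $Y$ is cancelled.

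*Case 2: $a=0$ and $m\ge h-1$.* Here $l=h-1$ and $\mu=(\{m-l\},\{l\})$. The components are bands of residues $i$ and $0$. Let $Y$ and $X$ be their respective next nodes.

By (B), $Y$ is the highest addable $i$-node. The only possible removable $i$-node is $(l,1,2)$, of residue $1$. If $i\equiv1$, then $m-l\ge e-1$, so the addable $1$-node $(e,1,1)$ cancels it. Hence $Y$ is conormal. If $i\equiv0$, there are no removable $i$-nodes, and $X$ is the second highest addable one. In that case $\nu(0,m)=\mu\cup\{Y\}$ by (6).

*Case 3: $m<h$ and $(a,m)\ne(0,h-1)$.* Here $\mu=((a),\{m\})$, and the second component is a band of residue $i$. Let $Y$ be its next node, and let $X=(1,a+1,1)$.

By (B) and plainness, there are no removable $i$-nodes. Since $m_h\le m\le l$, we have $0\le i\le e-2$, so $(2,1,1)$ is not an $i$-node. Thus $X$ is the only possible addable $i$-node above $Y$. Finally $m+1-h<(e-1)a$, so in (b) we have $\nu(a,m)=\mu\cup\{X\}$. ∎

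**Proposition 5.** *Let $(a,m)$ be plain. Then $\mu(a,m)$ is regular and $\chi(a,m)=\operatorname{ch}D_{\mu(a,m)}$. If $a+m\equiv l$, then $\nu(a,m)$ is regular and $\chi^+(a,m)=\operatorname{ch}D_{\nu(a,m)}$.*

*Proof.* By (5), every $\chi^+(a,m)$ is the character of some $D_\tau$. The same holds for $\chi(a,m)$ when $a+m\not\equiv l+1$. It also holds at the other plain points, where $\chi(a_h,m)=\chi^+(a_h,m-1)$. So we only have to identify $\tau$.

Let $\chi(a,m)=\operatorname{ch}D_\tau$. We show that $\tau=\mu(a,m)$ by induction on $m$.

If $m=m_h$, then $D_\tau$ is one-dimensional. Its word $\mathbf i$ is $(0,1,\dots,a-1)$, preceded by $-1$ if $h=e$. Applying (2) to its successive restrictions gives $\tau=\tilde f_{i_n}\cdots\tilde f_{i_1}\varnothing$. If $h=e$, the first operator adds $(1,1,2)$. Every other operator extends the first row. Indeed, the only removable node that could cancel that addable node is $(1,1,2)$, and it is itself cancelled by $(2,1,1)$. Thus $\tau=((a),(1^{m_h}))=\mu(a,m_h)$.

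Now let $m>m_h$, and put $i=l-m+1$.

*Suppose that $(a,m-1)$ is plain.* Then $a=a_h$ or $a-1\not\equiv i$. So the words of $\chi(a,m)$ that end in $i$ come exactly from the paths that end in $\mathsf L$, and this last step lies in no split pair. Therefore
$$E_i\chi(a,m)=\chi(a,m-1).$$
By induction and (2), $\tau=\tilde f_i\mu(a,m-1)$. If $a+m\not\equiv l+1$, this is $\mu(a,m)$ by Lemma 4(a). Otherwise $a=a_h$, and it is $\mu(a,m)$ by Lemma 4(b) and (6).

*Suppose that $(a,m-1)$ is not plain.* Then $a>a_h$ and $a+m\equiv l+2$, so $(a-1,m-1)$ is plain. The last two positions form a pair, and a word ends in $ii$ exactly when its path splits this pair. Therefore
$$E_i^2\chi(a,m)=(v+v^{-1})\,\chi(a-1,m-1).$$
By induction, (2) and Lemma 4(b), $\tau=\tilde f_i^2\mu(a-1,m-1)=\mu(a,m)$. This completes the induction.

Finally, if $a+m\equiv l$, then $E_{l-m}\chi^+(a,m)=\chi(a,m)$. By (2) and Lemma 4(b), the label of $\chi^+(a,m)$ is $\tilde f_{l-m}\mu(a,m)=\nu(a,m)$. ∎

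**Proof of the Theorem.** Equation (5) lists the graded composition factors of $S(a,m)$ by their characters, and no two of them are isomorphic up to shift. Proposition 5 gives their labels. ∎

## References

[A] S. Ariki, *Proof of the modular branching rule for cyclotomic Hecke algebras*, J. Algebra 306 (2006), 290–300.

[BK1] J. Brundan and A. Kleshchev, *Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras*, Invent. Math. 178 (2009), 451–484.

[BK2] J. Brundan and A. Kleshchev, *Graded decomposition numbers for cyclotomic Hecke algebras*, Adv. Math. 222 (2009), 1883–1942.

[BKW] J. Brundan, A. Kleshchev and W. Wang, *Graded Specht modules*, J. Reine Angew. Math. 655 (2011), 61–87.

[CMT] J. Chuang, H. Miyachi and K. M. Tan, *A $v$-analogue of Peel's theorem*, J. Algebra 280 (2004), 219–231.

[EM] A. Evseev and A. Mathas, *Content systems and deformations of cyclotomic KLR algebras of type A and C*, Ann. Represent. Theory 1 (2024); arXiv:2209.00134.

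[J] G. D. James, *On the decomposition matrices of the symmetric groups II*, J. Algebra 43 (1976), 45–54.

[K] A. Kleshchev, *Linear and Projective Representations of Symmetric Groups*, Cambridge University Press, 2005.

[KL] M. Khovanov and A. Lauda, *A diagrammatic approach to categorification of quantum groups I*, Represent. Theory 13 (2009), 309–347.

[KMR] A. Kleshchev, A. Mathas and A. Ram, *Universal graded Specht modules for cyclotomic Hecke algebras*, Proc. London Math. Soc. 105 (2012), 1245–1289.

[KN] A. Kleshchev and D. Nash, *An interpretation of the Lascoux–Leclerc–Thibon algorithm and graded representation theory*, Comm. Algebra 38 (2010), 4489–4500.

[MSS] R. Muth, L. Speyer and L. Sutton, *Decomposable Specht modules indexed by bihooks II*, arXiv:2101.11175.

[P] M. H. Peel, *Hook representations of the symmetric groups*, Glasgow Math. J. 12 (1971), 136–149.

[S1] L. Sutton, *Specht modules labelled by hook bipartitions I*, arXiv:1707.01851.

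[S2] L. Sutton, *Specht modules labelled by hook bipartitions II*, arXiv:1709.09251.
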